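\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The two-sided Hardy inequality at the weak-type endpoint]
{Failure of the two-sided Hardy inequality\\ at the weak-type endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{42A16, 42A05, 30H10, 46E30}
\keywords{Hardy's inequality, Fourier coefficients, weak-type means, Rudin--Shapiro polynomials, multiscale construction.}

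\begin{abstract}
A long-standing question asks whether every $f\in L^1(\TT)$ satisfies
$\sum_{n>0}|\wh f(n)|/n\lesssim\|f\|_{L^1}+\sum_{n>0}|\wh f(-n)|/n$.
This compares the arithmetic means of $|\wh f|$ over positive and negative dyadic blocks, and Klemes proved the corresponding inequality for quadratic means. We show that the inequality is false for weak-$\ell^1$ means. We construct an integrable function whose weak-$\ell^1$ means over the negative blocks are summable, while in each positive block a fixed fraction of the coefficients dominates the corresponding term of a divergent series. It follows that Klemes' inequality fails for means of every order $q<1$, and that the conjectured inequality fails once a suitable set of density zero is removed from the sum on the right. The question for arithmetic means themselves is not decided here.

The function is built recursively. Each step adds a fixed amount to the positive side and a much smaller amount to the negative side, at an arbitrarily small cost in norm.
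\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

The model for the estimates studied in this paper is Hardy's inequality. If $f\in L^1(\TT)$, $\TT=\RR/\ZZ$, has no negative frequencies, then
\begin{equation}\label{eq:hardy}
\sum_{n=1}^\infty\frac{|\wh f(n)|}{n}\leq C\|f\|_{L^1}.
\end{equation}
For a general integrable function the series may diverge. The standard example is $\sum_{n\geq2}\cos(2\pi nt)/\ln n$, whose negative coefficients are as large as the positive ones. After the proof of Littlewood's conjecture, \cite{Ko81,MPS81}, it was asked whether the negative coefficients always account for the divergence, that is, whether
\begin{equation}\label{eq:conj}
\sum_{n=1}^\infty\frac{|\wh f(n)|}{n}\leq C\|f\|_{L^1}+C\sum_{n=1}^\infty\frac{|\wh f(-n)|}{n},\qquad f\in L^1(\TT).
\end{equation}
This question is open; see \cite{Kl93} and \cite[(1.1)]{Sa09}.

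It is convenient to read \eqref{eq:conj} one dyadic block at a time. Equip the set of integers $\Delta_j:=\{2^j\leq n<2^{j+1}\}$ with normalized counting measure, and put $\wh f^{\,\pm}_j(n):=\wh f(\pm n)$ for $n\in\Delta_j$. For a function $u$ on a probability space with measure $\mu$, write $M_q(u):=(\int|u|^q\,d\mu)^{1/q}$. Then \eqref{eq:conj} is the case $q=1$ of
\begin{equation}\label{eq:Hq}
\sum_{j\geq0}M_q(\wh f^{\,+}_j)\leq C\|f\|_{L^1}+C\sum_{j\geq0}M_q(\wh f^{\,-}_j).
\end{equation}
Klemes \cite{Kl93} proved \eqref{eq:Hq} for $q=2$.

We ask how far the means in \eqref{eq:Hq} can be weakened, and find that the inequality breaks down immediately below $q=1$. Let $u^*(x):=\inf\{t\geq0:\mu\{|u|>t\}\leq x\}$ be the decreasing rearrangement of $u$. We use the \emph{weak-type mean} and a fixed \emph{quantile},
\[
W(u):=\sup_{t>0}\,t\,\mu\{|u|>t\},\qquad Q(u):=u^*(1/30).
\]
They are related to the usual means by $Q\lesssim_q M_q\lesssim_q W\leq M_1$ for $0<q<1$. We measure the positive side of the spectrum by the smallest of these quantities, and the negative side by the weak-type mean,
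\begin{equation}\label{eq:QW}
\cQ(f):=\sum_jQ(\wh f^{\,+}_j),\qquad \cW(f):=\sum_jW(\wh f^{\,-}_j).
\end{equation}

\begin{thm}\label{thm:main}
There exists $f\in L^1(\TT)$ such that
\begin{equation}\label{eq:main}
\cW(f)<\infty\qquad\text{and}\qquad\cQ(f)=\infty.
\end{equation}
In particular, $\sum_{n\geq1}|\wh f(n)|/n=\infty$, although
\[
\sum_{j\geq0}\ \sup_{t>0}\ t\,2^{-j}\,\#\big\{n\in\Delta_j:\ |\wh f(-n)|>t\big\}<\infty .
\]
\end{thm}

\begin{rem}[What is not proved]
Theorem \ref{thm:main} does not disprove \eqref{eq:conj}. It shows that \eqref{eq:conj}, if true, is an endpoint estimate which depends on the difference between $\ell^1$ and weak $\ell^1$ within a block. Our proof uses that difference only through the Dirichlet kernels, which are bounded in weak $L^1$ and unbounded in $L^1$; see remark \ref{rem:lebesgue}.
\end{rem}

\begin{rem}[Large negative coefficients]
By Klemes' theorem, every $f$ satisfying \eqref{eq:main} has $\sum_jM_2(\wh f^{\,-}_j)=\infty$. Thus a counterexample cannot remove the energy from the negative side. It has to concentrate that energy on a small fraction of the frequencies, while spreading it out on the positive side.
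\end{rem}

The comparison of the two sides of a Fourier transform goes back to de Leeuw and Katznelson, \cite{dLK70}, who showed that if the Fourier coefficients of a measure of bounded norm are small at one end of $\ZZ$, then they are small at the other. The closest earlier result to ours is that of Klemes, whose proof develops the dual construction of McGehee, Pigno and Smith, \cite{MPS81}. Probabilistic versions of \eqref{eq:conj} and its analogue on the line were studied by Sababheh, \cite{Sa07,Sa09}. The tools we borrow are classical: the Rudin--Shapiro polynomials, \cite{Ru59}, the positive factors $1+\Re(ze^{it})$ of a Riesz product, and the kernels of Fej\'er and de la Vall\'ee Poussin.

The new feature of the construction is that the same mass is used many times. Mass placed along an arithmetic progression, with suitable phases, can be redistributed on fine scales so that $\cQ$ grows much more than $\cW$, at no cost in norm. This destroys the progression. However, a fixed part of the mass of \emph{any} function can be arranged in progressions again, by passing to a combination of its translates and dilates, and so the operation can be repeated.

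Sections \ref{sec:q} and \ref{sec:density} contain two consequences of theorem \ref{thm:main}. The case of a single progression, which is the prototype for the construction, is treated in section \ref{subsec:proto}. The recursive step is given in section \ref{subsec:refine}, and the theorem is proved in section \ref{subsec:circle}. The facts we need about weak-type means are collected in section \ref{sec:app}.

\section{Failure of the inequality for means of order $q<1$}\label{sec:q}

Let $\Phi$ be an increasing homeomorphism of $[0,\infty)$, and set
\[
M_\Phi(u):=\inf\Big\{\lambda>0:\ \int\Phi(|u|/\lambda)\,d\mu\leq1\Big\}.
\]

\begin{cor}\label{cor:q}
Assume that $\int_1^\infty\Phi(t)t^{-2}dt<\infty$. The function $f\in L^1(\TT)$ of theorem \ref{thm:main} satisfies
\[
\sum_jM_\Phi(\wh f^{\,-}_j)<\infty,\qquad\sum_jM_\Phi(\wh f^{\,+}_j)=\infty .
\]
In particular, \eqref{eq:Hq} fails for every $0<q<1$. It also fails when $M_q$ is replaced on both sides by $W$, or by the mean associated with $\Phi(t)=t/\ln^{1+\epsilon}(e+t)$, $0<\epsilon\leq1$.
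\end{cor}

\begin{proof}
By lemma \ref{lem:weak} we have $u^*(x)\leq W(u)/x$. By dominated convergence, $\int_0^1\Phi(\kappa/x)\,dx\leq1$ for some $\kappa>0$, and hence $M_\Phi(u)\leq W(u)/\kappa$. On the other hand, $|u|\geq Q(u)$ on a set of measure at least $1/30$. Therefore $M_\Phi(u)\geq Q(u)/\Phi^{-1}(30)$ and $W(u)\geq Q(u)/30$. The assertions now follow from \eqref{eq:main}.
\end{proof}

\section{Failure of the inequality outside a set of density zero}\label{sec:density}

If $\sum_j\max_{n\in\Delta_j}|\wh f(-n)|$ is finite, then the series in \eqref{eq:hardy} converges, by Klemes' theorem. The next corollary shows that this assumption does not tolerate an exceptional set of density zero, and neither does \eqref{eq:conj}.

\begin{cor}\label{cor:density}
There exist $f\in L^1(\TT)$ and a set $Z$ of positive integers, of natural density zero, such that
\[
\sum_{j\geq0}\ \max_{n\in\Delta_j\setminus Z}|\wh f(-n)|<\infty\qquad\text{and}\qquad\sum_{n=1}^\infty\frac{|\wh f(n)|}{n}=\infty .
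\]
\end{cor}

\begin{proof}
Take $f$ from theorem \ref{thm:main} and put $W_j:=W(\wh f^{\,-}_j)$. Choose $2\leq\lambda_j\to\infty$ with $\sum_j\lambda_jW_j<\infty$. Let $Z\cap\Delta_j$ consist of those $n\in\Delta_j$ for which $|\wh f(-n)|>\lambda_jW_j$. This set has at most $2^j/\lambda_j$ elements, so $Z$ has density zero.
\end{proof}

\section{Construction of the counterexample}\label{sec:construction}

Until the last step we work on the line, where dilations are available. Write $e(t):=e^{2\pi it}$ and $\wh f(\xi):=\int f(t)e(-t\xi)\,dt$. Let $\cE$ be the space of those $f\in L^1(\RR)$ for which $\wh f$ has compact support in $\RR\setminus\{0\}$. For $j\in\ZZ$ we equip $I_j:=[2^j,2^{j+1})$ with normalized Lebesgue measure and put $\wh f^{\,\pm}_j(\xi):=\wh f(\pm\xi)$, $\xi\in I_j$. Then \eqref{eq:QW} defines $\cQ$ and $\cW$ on $\cE$ as finite sums. We say that $f$ \emph{occupies} the scale $j$ if $\wh f$ does not vanish identically on $I_j\cup(-I_j)$.

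Two properties are immediate from the definitions.

\smallskip\noindent
{\bf Invariance.} If $T$ is a power of two, $\tau\in\RR$ and $c\in\mathbb C$, then replacing $f(t)$ by $cTf(T(t-\tau))$ multiplies both $\cQ$ and $\cW$ by $|c|$.

\smallskip\noindent
{\bf Additivity.} Both $\cQ$ and $\cW$ are additive on functions which occupy disjoint sets of scales.

\smallskip
On $L^1(\RR)$ we use the equivalent norm
\[
\|f\|_*:=\|\Re f\|_{L^1}+\|\Im f\|_{L^1}\geq\|f\|_{L^1}.
\]
It is a norm over the reals, and $\|if\|_*=\|f\|_*$.

\subsection{The prototype: mass along one arithmetic progression}\label{subsec:proto}

Let $m$ be a power of two, and set
\begin{equation}\label{eq:m}
k:=m^2,\qquad L:=\sqrt{2m}\,(1+\ln m).\qquad\text{We assume that }\ L\leq10^{-4}m .
\end{equation}
By the Rudin--Shapiro construction, \cite{Ru59}, there are signs $r_0,\dots,r_{m-1}\in\{\pm1\}$ such that
\[
R(\theta):=\sum_{x=0}^{m-1}r_xe(-x\theta)\qquad\text{satisfies}\qquad|R(\theta)|\leq\sqrt{2m}\quad\text{for all }\theta .
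\]
Choose $\alpha_x\in\{1,i\}$ with $\alpha_x^2=r_x$. For $a=x+my$ with $0\leq x,y<m$, define
\[
\beta_a:=\alpha_x,\qquad z_a:=\alpha_xr_y,\qquad\text{so that}\qquad\beta_az_a=r_xr_y,\qquad\beta_a\overline{z_a}=r_y .
\]
Let $B$, $B_+$ and $B_-$ be the polynomials $\sum_{a=0}^{k-1}c_ae(-a\theta)$ with coefficients $c_a=\beta_a$, $c_a=\beta_az_a$ and $c_a=\beta_a\overline{z_a}$, respectively. All three have $L^2(\TT)$-norm $m$, but only $B_+$ is spread out.

\begin{lem}\label{lem:B}
We have $\|B\|_{L^1(\TT)}\leq L$ and $\|B_-\|_{L^1(\TT)}\leq L$, whereas $|B_+|\geq m/2$ on a subset of $\TT$ of measure at least $1/5$.
\end{lem}

\begin{proof}
Put $D(\theta):=\sum_{x<m}e(-x\theta)$ and $A(\theta):=\sum_{x<m}\alpha_xe(-x\theta)$. Then
\[
B(\theta)=A(\theta)D(m\theta),\qquad B_-(\theta)=D(\theta)R(m\theta),\qquad B_+(\theta)=R(\theta)R(m\theta).
\]
Since $|D(\theta)|\leq\min\{m,1/(2|\theta|)\}$ for $|\theta|\leq1/2$, we have $\|D\|_{L^1}\leq1+\ln m$. This gives the bound for $B_-$. Next, $m^{-1}\sum_{l=0}^{m-1}|A(\theta+l/m)|^2=m$ for every $\theta$, and $D(m\theta)$ has period $1/m$. Averaging over these $m$ translates gives $\|B\|_{L^1}\leq\sqrt m\,\|D\|_{L^1}\leq L$. Finally $|B_+|\leq2m$, so the measure $\sigma$ of $\{|B_+|\geq m/2\}$ satisfies $m^2\leq(1-\sigma)m^2/4+4\sigma m^2$. Thus $\sigma\geq1/5$.
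\end{proof}

Let $\tau\in\RR$, let $1\leq s\leq2$, and let $w\leq1$ be a power of two. Put $\chi_w:=w^{-1}\mathbf 1_{[0,w]}$ and
\begin{equation}\label{eq:b}
b_{\tau,s,w}(t):=\frac1k\sum_{a=0}^{k-1}\beta_a\,\chi_w(t-\tau-as).
\end{equation}
We call such a function a \emph{progression}. It has $\|b_{\tau,s,w}\|_*=1$. The next lemma adds to it a correction of arbitrarily high frequency. The point is that the last two bounds in \eqref{eq:proto} do not depend on how high that frequency is.

\begin{lem}[Correction of one progression]\label{lem:proto}
Let $b=b_{\tau,s,w}$, let $\delta>0$ and $J\in\ZZ$. There exists $g\in\cE$, occupying only scales $j\geq J$, such that
\begin{equation}\label{eq:proto}
\|b+g\|_*\leq1+\delta,\qquad\cQ(g)\geq\frac1{16m},\qquad\cW(g)\leq\frac{30L}{m^2}.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1. Redistribution of the mass.}
Let $\psi\geq0$ be the Fej\'er kernel with $\wh\psi(\xi)=(1-2|\xi|)_+$, and set
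\[
\psi_a(t):=\psi(t)\big(1+\Re\big(z_ae(3t/2)\big)\big).
\]
Then
\[
\wh{\psi_a}(\xi)=\wh\psi(\xi)+\frac{z_a}2\,\wh\psi\Big(\xi-\frac32\Big)+\frac{\overline{z_a}}2\,\wh\psi\Big(\xi+\frac32\Big),
\]
and each $\psi_a$ is a probability density. Let $n\geq2$ be a large power of two. We cut each of the $k$ intervals in \eqref{eq:b} into $n$ parts, and assign to the $v$-th part its own frequency $T_v:=2^vn/w$. Define
\[
P(t):=\frac1{kn}\sum_{a=0}^{k-1}\sum_{v=1}^n\beta_a\,T_v\,\psi_a\Big(T_v\Big(t-\tau-as-\frac{vw}n\Big)\Big).
\]
Since $\beta_a\in\{1,i\}$, we have $\|P\|_*\leq1$.

Let $V\in L^1(\RR)$ be a de la Vall\'ee Poussin kernel, with $0\leq\wh V\leq1$, $\wh V=1$ on $[-1,1]$ and $\wh V=0$ outside $[-2,2]$. Put $V_J(t):=2^JV(2^Jt)$. Increasing $J$, we may assume that $2^J\geq1/w$ and $\|b-V_J*b\|_*\leq\delta/2$. The correction is
\[
g:=P-V_J*P.
\]

We claim that $V_J*P\to V_J*b$ in $L^1$ as $n\to\infty$. Let $U$ be uniformly distributed on $(0,1]$, let $X_a$ be independent of $U$ with density $\psi_a$, and put $v=\lceil nU\rceil$. The average over $v$ in the definition of $P$ is the density of $\tau+as+vw/n+X_a/T_v$. This variable converges almost surely to $\tau+as+wU$, whose density is the corresponding term of $b$. The claim follows from the continuity of translation in $L^1$, applied to $V_J$, and dominated convergence.

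Fix $n\geq2^J$ so large that $\|V_J*P-V_J*b\|_*\leq\delta/2$. Since $b+g=P+(b-V_J*P)$, the first bound in \eqref{eq:proto} holds. Moreover,
\begin{equation}\label{eq:gP}
|\wh g|\leq|\wh P|,\qquad\wh g(\xi)=0\ \text{ for }|\xi|\leq2^J,\qquad\wh g(\xi)=\wh P(\xi)\ \text{ for }|\xi|\geq T_1.
\end{equation}

\medskip\noindent
\emph{Step 2. The spectrum.} A direct computation gives
\begin{equation}\label{eq:Phat}
kn\,e(\tau\xi)\wh P(\xi)=B(s\xi)K(\xi)+\tfrac12B_+(s\xi)K_+(\xi)+\tfrac12B_-(s\xi)K_-(\xi),
\end{equation}
where
\[
K(\xi):=\sum_{v=1}^n\wh\psi\Big(\frac\xi{T_v}\Big)e\Big(-\frac{vw\xi}n\Big),\qquad
K_\pm(\xi):=\sum_{v=1}^n\wh\psi\Big(\frac\xi{T_v}\mp\frac32\Big)e\Big(-\frac{vw\xi}n\Big).
\]
All three vanish for $|\xi|\geq2T_n$. Hence $g\in\cE$, and $g$ occupies only scales $j\geq J$. The $v$-th term of $K_\pm$ vanishes outside $\pm(T_v,2T_v)$, and these intervals are disjoint. Therefore
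\begin{equation}\label{eq:Kpm}
|K_\pm|\leq1,\qquad|K_+|\geq\tfrac12\ \text{ on }\big[\tfrac54T_v,\tfrac74T_v\big],\quad1\leq v\leq n.
\end{equation}

The numbers $\wh\psi(\xi/T_v)$ lie in $[0,1]$ and are nondecreasing in $v$. Write $K(\xi)$ as the integral over $0<x<1$ of the sum of $e(-vw\xi/n)$ over $\{v:\wh\psi(\xi/T_v)>x\}$. Each such sum is geometric, and we obtain
\begin{equation}\label{eq:H}
|K(\xi)|\leq H\Big(\frac{w\xi}n\Big),\qquad H(\theta):=\min\Big\{n,\frac1{2\operatorname{dist}(\theta,\ZZ)}\Big\}.
\end{equation}
By lemmas \ref{lem:B} and \ref{lem:product}, on either of the blocks $\pm I_j$ with $j\geq0$,
\begin{equation}\label{eq:noise}
W\big(B(s\,\cdot)K\big)\leq
\begin{cases}6L,&2^{j+1}\geq n/w,\\[1mm] nL/(w2^j),&2^{j+1}<n/w.\end{cases}
\end{equation}

\medskip\noindent
\emph{Step 3. The negative side.} Here $K_+=0$. On the blocks $-I_j$ with $j\geq J$ and $2^{j+1}<n/w$ we also have $K_-=0$. By \eqref{eq:noise}, the weak-type means of \eqref{eq:Phat} over these blocks add up to at most $2nL/(w2^J)\leq2nL$.

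There remain the $n+2$ blocks with $n/(2w)\leq2^j\leq T_n$. Each of them is at least one period of $B_-(s\,\cdot)$ long, so the mean of $\frac12|B_-(s\,\cdot)|$ over it is at most $L$. By \eqref{eq:Kpm}, \eqref{eq:noise} and lemma \ref{lem:weak}(ii), the weak-type mean of \eqref{eq:Phat} over such a block is at most $2(6L+L)=14L$. In view of \eqref{eq:gP},
\[
\cW(g)\leq\frac{2nL+14(n+2)L}{kn}\leq\frac{30L}{m^2}.
\]

\medskip\noindent
\emph{Step 4. The positive side.} Fix $1\leq v\leq n$ and consider the dyadic block $[T_v,2T_v)$, on which $K_-=0$. At least half of the interval $[\frac54T_v,\frac74T_v]$ is filled by full periods of $B_+(s\,\cdot)$. By lemma \ref{lem:B} and \eqref{eq:Kpm}, the second term in \eqref{eq:Phat} has modulus at least $m/8$ on a fraction at least $1/20$ of the block. By \eqref{eq:noise} and \eqref{eq:m}, the first term has modulus larger than $m/16$ on a fraction at most $96L/m<1/100$. Thus $|\wh g|=|\wh P|\geq m/(16kn)$ on a fraction at least $1/25$ of the block, and so the quantile $Q$ of this block is at least $m/(16kn)$. Summing over the $n$ values of $v$ gives $\cQ(g)\geq1/(16m)$.
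\end{proof}

\begin{rem}[The Lebesgue constants]\label{rem:lebesgue}
With arithmetic means, the first bound in \eqref{eq:noise} acquires the factor $\|H\|_{L^1(\TT)}=1+\ln n$. Since $n$ is chosen after $m$, this factor cannot be absorbed by the ratio $m/L$. This is why the argument does not reach \eqref{eq:conj}.
\end{rem}

\subsection{The recursive step: using the mass again}\label{subsec:refine}

To repeat the correction we need new progressions. The next lemma produces them from copies of an arbitrary density. It rests on the observation that a small displacement of a random progression, determined by one of its terms, hardly affects the laws of the other terms.

\begin{lem}\label{lem:AP}
Let $p$ be a probability density on $\RR$, let $\delta>0$, and let $\cT$ be an unbounded set of positive numbers. There exist finite convex combinations
\begin{equation}\label{eq:pa}
p_a(t)=\sum_\ell c_{a\ell}\,T_{a\ell}\,p\big(T_{a\ell}(t-\tau_{a\ell})\big),\qquad0\leq a<k,
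\end{equation}
in which all the $T_{a\ell}$ are distinct elements of $\cT$, and a random pair $(\tau,s)$ with values in $\RR\times[1,2]$, such that each $\tau+as$ has a density $\pi_a$ with $\|\pi_a-p_a\|_{L^1}\leq\delta$.
\end{lem}

\begin{proof}
Start with $(\tau,s)$ uniformly distributed on $[0,1]\times[1,2]$. We modify $\tau$ once for each $a=0,\dots,k-1$, keeping the property that $(\tau,s)$ has a joint density.

At stage $a$ put $y:=\tau+as$, so that $(y,s)$ has a joint density. For a large integer $N$, let $y_N:=\lfloor Ny\rfloor/N$ if $|y|\leq N$, and $y_N:=0$ otherwise. To each of the finitely many values of $y_N$ attach its own element of $\cT$, at least $N$ and not used before, and denote this element by $T(y)$. Let $X$ have density $p$ and be independent of $(\tau,s)$. Define
\[
\tau':=\tau+\epsilon_N,\qquad\epsilon_N:=y_N-y+\frac X{T(y)}.
\]
Then $\tau'+as=y_N+X/T(y)$ has a density of the form \eqref{eq:pa}, which we take as $p_a$. The pair $(\tau',s)$ again has a joint density, because $s$ has a density and the conditional law of $\tau'$ given $(y,s)$ is absolutely continuous.

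Let $a'\neq a$. Conditionally on $(y,X)$, the variable $\tau+a's=y+(a'-a)s$ has a density $h_y$, which does not depend on $X$ or $N$. The displacement $\epsilon_N$ is a function of $(y,X)$. Hence the densities of $\tau'+a's$ and $\tau+a's$ differ in $L^1$ by at most
\[
\EE\,\big\|h_y(\cdot-\epsilon_N)-h_y\big\|_{L^1}.
\]
Since $\epsilon_N\to0$ almost surely, this tends to zero by dominated convergence. Fix $N$ so that it is at most $\delta/k$ for all $a'\neq a$, and replace $\tau$ by $\tau'$.

After stage $a$ the density of $\tau+as$ equals $p_a$, and each later stage changes it by at most $\delta/k$.
\end{proof}

\begin{thm}[Refinement]\label{thm:refine}
Assume \eqref{eq:m}. Let $f\in\cE$ with $\|f\|_*=1$, and let $\delta>0$. There exists $f'\in\cE$ such that
\begin{equation}\label{eq:refine}
\|f'\|_*\leq1+\delta,\qquad\cQ(f')\geq\cQ(f)+\frac1{64m},\qquad\cW(f')\leq\cW(f)+\frac{8L}{m^2}.
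\end{equation}
\end{thm}

\begin{proof}
One of the four functions $(\pm\Re f)_+$, $(\pm\Im f)_+$ has integral at least $1/4$. After multiplying $f$ by a power of $i$, we may assume that it is $(\Re f)_+$. Let $p$ be the probability density proportional to $(\Re f)_+$. Then
\begin{equation}\label{eq:split}
f=\tfrac14\,p+\rho,\qquad\|\rho\|_*=\tfrac34.
\end{equation}

Choose an unbounded set $\cT$ of powers of two, so sparse that the dilates $f(T\,\cdot)$, $T\in\cT$, occupy pairwise disjoint sets of scales. Apply lemma \ref{lem:AP}, and form the same combinations of copies of $f$ as were formed there of copies of $p$:
\[
F(t):=\frac1k\sum_{a=0}^{k-1}\beta_a\sum_\ell c_{a\ell}\,T_{a\ell}\,f\big(T_{a\ell}(t-\tau_{a\ell})\big).
\]
By invariance and additivity,
\begin{equation}\label{eq:F}
\cQ(F)=\cQ(f),\qquad\cW(F)=\cW(f).
\end{equation}
By \eqref{eq:split},
\[
F=\frac1{4k}\sum_a\beta_ap_a+\widetilde\rho,\qquad\|\widetilde\rho\,\|_*\leq\tfrac34.
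\]

We now show that $k^{-1}\sum_a\beta_ap_a$ is close to a convex combination of progressions. For the random pair of lemma \ref{lem:AP},
\[
\EE\,b_{\tau,s,w}=\frac1k\sum_a\beta_a\,\pi_a*\chi_w .
\]
If $w$ is a small enough power of two, this is within $2\delta$ of $k^{-1}\sum_a\beta_ap_a$ in the norm $\|\cdot\|_*$. The map $(\tau,s)\mapsto b_{\tau,s,w}$ is bounded and continuous into $L^1$. We may therefore replace $(\tau,s)$ by a pair taking finitely many values in $\RR\times[1,2]$, at the cost of another $\delta$. This yields progressions $b_1,\dots,b_N$ and weights $d_\nu\geq0$ with $\sum_\nu d_\nu=1$, such that
\begin{equation}\label{eq:close}
\Big\|F-\frac14\sum_\nu d_\nu b_\nu\Big\|_*\leq\frac34+\frac{3\delta}4 .
\end{equation}

Apply lemma \ref{lem:proto} to $b_1,\dots,b_N$ in turn. Each time take $J$ beyond all the scales occupied by $F$ and by the previous corrections. With the resulting $g_1,\dots,g_N$, set
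\[
f':=F+\frac14\sum_\nu d_\nu g_\nu=\Big(F-\frac14\sum_\nu d_\nu b_\nu\Big)+\frac14\sum_\nu d_\nu(b_\nu+g_\nu).
\]
The second expression, together with \eqref{eq:close} and \eqref{eq:proto}, gives $\|f'\|_*\leq1+\delta$. In the first expression the summands occupy disjoint sets of scales. The other two bounds in \eqref{eq:refine} therefore follow from \eqref{eq:F}, \eqref{eq:proto} and additivity.
\end{proof}

\subsection{From the line to the circle}\label{subsec:circle}

The increments in \eqref{eq:refine} do not depend on $f$ or on $\delta$, so they can be accumulated.

\begin{cor}\label{cor:line}
For every $C>0$ there exists a nonzero $f\in\cE$ with
\begin{equation}\label{eq:line}
\cQ(f)>C\big(\|f\|_{L^1(\RR)}+\cW(f)\big).
\end{equation}
\end{cor}

\begin{proof}
Choose $m$ so that \eqref{eq:m} holds and $1024\,CL\leq m$. Put $\Lambda:=\cQ-C\cW$ and $\eta:=1/(128m)$. Then \eqref{eq:refine} gives $\Lambda(f')\geq\Lambda(f)+\eta$.

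Take $f_0\in\cE$ with $\|f_0\|_*=1$ and with no negative frequencies, so that $\Lambda(f_0)\geq0$. Suppose that $\|f_l\|_*=1$ and $\Lambda(f_l)\geq0$. Apply theorem \ref{thm:refine} to $f_l$. The resulting $f_l'$ is nonzero, since $\Lambda(f'_l)>0$, and we put $f_{l+1}:=f_l'/\|f_l'\|_*$. If $\delta$ is small enough, then
\[
\Lambda(f_{l+1})\geq\frac{\Lambda(f_l)+\eta}{1+\delta}\geq\Lambda(f_l)+\frac\eta2 .
\]
After finitely many steps we have $\Lambda(f_l)>C\geq C\|f_l\|_{L^1}$, which is \eqref{eq:line}.
\end{proof}

\begin{proof}[{\bf Proof of theorem \ref{thm:main}}]
Let $h\in\cE$ and $T=2^\nu$. The periodization
\[
h_T(t):=\sum_{l\in\ZZ}Th\big(T(t+l)\big)
\]
is a trigonometric polynomial with coefficients $\wh h(n/T)$, and $\|h_T\|_{L^1(\TT)}\leq\|h\|_{L^1(\RR)}$. Its coefficients on $\pm\Delta_{j+\nu}$ have the same distribution as the step function $\xi\mapsto\wh h(\pm\lfloor T\xi\rfloor/T)$ on $I_j$. As $\nu\to\infty$, this step function converges uniformly to $\wh h^{\,\pm}_j$. Only finitely many $j$ are involved, so lemma \ref{lem:weak}(iii) gives
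\[
\cQ(h_T)\to\cQ(h),\qquad\cW(h_T)\to\cW(h).
\]

Apply this to the functions of corollary \ref{cor:line} with $C=2^l$, $l=1,2,\dots$, choosing $T$ larger each time, and normalize. We obtain trigonometric polynomials $\varphi_l$ which occupy pairwise disjoint sets of dyadic blocks and satisfy
\[
\cQ(\varphi_l)=1,\qquad\|\varphi_l\|_{L^1(\TT)}+\cW(\varphi_l)\leq2^{-l}.
\]
Their sum $f:=\sum_l\varphi_l$ belongs to $L^1(\TT)$, and it has $\cW(f)\leq1$ and $\cQ(f)=\infty$. Finally,
\[
\sum_{n\in\Delta_j}\frac{|\wh f(n)|}n\geq\frac12M_1(\wh f^{\,+}_j)\geq\frac1{60}\,Q(\wh f^{\,+}_j),
\]
so the series in \eqref{eq:hardy} diverges.
\end{proof}

\section{An appendix on weak-type means}\label{sec:app}

We first record the standard properties of $W$ and $Q$ which were used above.

\begin{lem}\label{lem:weak}
Let $u$ and $v$ be bounded functions on a probability space.

{\rm(i)} $W(u)=\sup_{0<x<1}x\,u^*(x)\leq M_1(u)$.

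{\rm(ii)} $W(u+v)\leq2W(u)+2W(v)$.

{\rm(iii)} Both $|W(u)-W(v)|$ and $|Q(u)-Q(v)|$ are at most $\|u-v\|_{L^\infty}$.

{\rm(iv)} $\mu\{|u|\geq Q(u)\}\geq1/30$. Conversely, if $\mu\{|u|\geq t\}>1/30$, then $Q(u)\geq t$.
\end{lem}

\begin{proof}
The conditions $u^*(x)>t$ and $\mu\{|u|>t\}>x$ are equivalent. This gives (iv) and the equality in (i), and the inequality in (i) is Chebyshev's. Part (ii) follows from the inclusion $\{|u+v|>t\}\subset\{|u|>t/2\}\cup\{|v|>t/2\}$. Part (iii) follows from (i) and the bound $|u^*-v^*|\leq\|u-v\|_{L^\infty}$.
\end{proof}

The last lemma expresses the near independence of the two factors in the first term of \eqref{eq:Phat}.

\begin{lem}\label{lem:product}
Let $B$ be continuous with period $1$, and let $1\leq s\leq2$. Let $n\geq2$ and $w\leq1$ be powers of two, and let $H$ be as in \eqref{eq:H}. Consider $u(\xi):=|B(s\xi)|\,H(w\xi/n)$ on $I=I_j$ or on $I=-I_j$, where $j\geq0$. Then
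\[
W(u)\leq6\,\|B\|_{L^1(\TT)}\quad\text{if }2^{j+1}\geq\frac nw,\qquad\quad
W(u)\leq\frac n{w2^j}\,\|B\|_{L^1(\TT)}\quad\text{otherwise}.
\]
\end{lem}

\begin{proof}
Suppose first that $2^{j+1}<n/w$. Both sides are powers of two, so $|w\xi/n|\leq1/2$ on $I$, and $H(w\xi/n)\leq n/(w2^{j+1})$ there. The interval $I$ is at least one period of $B(s\,\cdot)$ long, so the mean of $|B(s\,\cdot)|$ over $I$ is at most $2\|B\|_{L^1(\TT)}$. The second bound now follows from $W\leq M_1$.

Suppose next that $2^{j+1}\geq n/w$. The function $1/H$ is $2$-Lipschitz and at least $1/n$. Hence $H(\theta)\leq3H(\theta')$ whenever $|\theta-\theta'|\leq1/n$, and so
\[
u(\xi)\leq3\,|B(s\xi)|\,H\big(w(\xi-y)/n\big),\qquad0\leq y\leq1/s .
\]
Let $\widetilde I$ be an interval of length $2^{j+1}$ which contains $I-[0,1]$. We average over $y$ and substitute $\zeta=\xi-y$. For fixed $\zeta$, the argument $s\xi=s\zeta+sy$ runs over one full period of $B$. Therefore
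\[
\big|\{\xi\in I:\ u(\xi)>t\}\big|\leq\int_0^1\big|\{\zeta\in\widetilde I:\ 3|B(\phi)|\,H(w\zeta/n)>t\}\big|\,d\phi .
\]
The interval $\widetilde I$ consists of a whole number of periods of $H(w\,\cdot/n)$, and the set $\{\theta\in\TT:H(\theta)>\lambda\}$ has measure at most $1/\lambda$. The integrand is thus at most $2^{j+1}\cdot3|B(\phi)|/t$. Dividing by $|I|=2^j$ gives the first bound.
\end{proof}

\end{document}
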